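\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[letterpaper,hmargin=1.15in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Cigler's recurrence and quadratic series]{Cigler's recurrence and Hankel determinants of quadratic series}
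\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n$ be the Hankel determinants of a series that is quadratic over the rational functions in $X$. We prove that $H_nH_{n-2k-2}-x^2H_{n-1}H_{n-2k-1}=x^{k+1}T(y/x)H_{n-k-1}^2$ whenever the discriminant of the series is $T^2-4(y-xX)$, where $T$ is any monic polynomial of degree $k+1$, and we find the optimal range of $n$. One family of polynomials $T$ gives Sun's extension of the recurrence for Motzkin paths conjectured by Cigler and proved by Yu, and Sun's bounds on $n$ turn out to be best possible. Another choice gives the recurrence of Han and Pedon for the $q$-metallic numbers. Conversely, a recurrence of this shape with non-zero right-hand side holds for all series of a given discriminant only if an almost-Pell equation is solvable, and for $x\ne0$ every solution without zero terms is, up to a constant factor, a sequence of such Hankel determinants. For an arbitrary discriminant of degree $2g+2$ there is a bilinear recurrence of span $2^{g+1}$, and in general there is no shorter one.
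\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cigler's recurrence}\label{ss:cigler}
Define $U_m\in\Z[X]$ by $U_{-1}=0$, $U_0=1$ and $U_{m+1}=XU_m-U_{m-1}$, and put $P_k=U_k-xU_{k-1}$. Given weights $s=(s_n)_{n\ge0}$ and $\lambda=(\lambda_n)_{n\ge1}$, let $L=L^{(s,\lambda)}$ be the linear functional whose moment $L(X^n)$ is the total weight of the Motzkin paths of length $n$. Here a level step at height $j$ weighs $s_j$, a down step from height $j$ weighs $\lambda_j$, and an up step weighs $1$.

\begin{theorem}[Sun {\cite[Theorem~4.5]{Sun}}]\label{thm:sun}
Let $k\ge1$ and $N\ge0$, and assume that $s_n=0$ and $\lambda_n=1$ for $n>N$. Then the determinants $\cH_n=\det\bigl(L(X^{i+j}P_k)\bigr)_{0\le i,j<n}$ satisfy
\begin{equation}\label{eq:sun}
\cH_n\cH_{n-2k-2}-x^2\,\cH_{n-1}\cH_{n-2k-1}=(1-x^2)\,\cH_{n-k-1}^{\,2}
\end{equation}
for $n\ge2k+2+\max(0,N-\lfloor k/2\rfloor)$.
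\end{theorem}

The case $N=0$, $s_0=x$ was conjectured by Cigler in 2023 and proved by Yu \cite{Yu}. If $s_N=0$, then $\lfloor k/2\rfloor$ may be replaced by $\lceil k/2\rceil$, and Sun leaves open whether these bounds are optimal \cite[Remark~4.6]{Sun}. He also notes that a recurrence of the same shape was proved by Han and Pedon \cite{HP} for quite different sequences, and that no direct relation between the two results is known \cite[\S1.3]{Sun}.

In this paper we show that both recurrences come from one property of the discriminant of the generating function, and that this property is also necessary. We determine the range of validity, and we find the length of the shortest bilinear recurrence when nothing is assumed about the discriminant.

\subsection{Results}\label{ss:results}
Let $\kk$ be a field. A non-zero element of $\kk((X^{-1}))$ has a degree and a leading coefficient, and it is \emph{monic} if the latter is $1$. To a \emph{moment series} $S=\sum_{n\ge0}b_nX^{-n-1}$ we attach
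\[
H_n=H_n(S)=\det(b_{i+j})_{0\le i,j<n},\qquad H_0=1,\qquad W_S=\kk[X]+\kk[X]\,S.
\]
Let $g\ge1$, let $T\in\kk[X]$ be monic of degree $g+1$, and let $0\ne E\in\kk[X]$ have degree at most $g$. The polynomial $Y^2-TY+E$ has two roots $\theta,\bar\theta\in\kk((X^{-1}))$, where $\theta$ is monic of degree $g+1$ and $\deg\bar\theta<0$. We call
\[
\cO=\cO(T,E)=\kk[X]+\kk[X]\,\theta
\]
an \emph{order of genus $g$}. The curve $Y^2-TY+E=0$ may be singular. A moment series $S$ \emph{belongs to} $\cO$ if $\theta W_S\subseteq W_S$. We also admit series over an extension field $K$ of $\kk$, with $K[X]$ in place of $\kk[X]$. If $S$ belongs to $\cO$, then $\theta=A+BS$ with unique polynomials $A$ and $B=B_S$. We call $d=\deg B$ the \emph{depth} of $S$ and put
\[
n_0(S)=\max\bigl(0,\lfloor(d-g)/2\rfloor\bigr).
\]
In characteristic $\ne2$, a series belongs to $\cO$ and has depth $d$ exactly when it satisfies a quadratic equation over $K[X]$ with discriminant $T^2-4E$ and leading coefficient of degree $d$. Every quadratic irrational moment series belongs to some order (\S\ref{ss:orders}).

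\emph{The recurrence and its range $($Section~$\ref{sec:rec})$.} Our first theorem concerns the case $\deg E\le1$. It allows Hankel determinants to vanish.

\begin{theorem}\label{thm:main}
Let $k\ge1$, let $T$ be monic of degree $k+1$, let $E=y-xX\ne0$, and let $\kappa$ be the value of the polynomial $x^{k+1}T(y/x)$ in $x$ and $y$. If $S$ belongs to $\cO(T,E)$ and has depth $d$, then
\begin{equation}\label{eq:main}
H_nH_{n-2k-2}-x^2H_{n-1}H_{n-2k-1}=\kappa\,H_{n-k-1}^{\,2}\qquad\text{for all }n\ge2k+2+n_0(S).
\end{equation}
If $d-k$ is even and positive, then at $n=2k+1+n_0(S)$ the left-hand side minus the right-hand side equals $c\,H_nH_{n-2k-1}$, where $c$ is the leading coefficient of $B_S$. For all $T$, $E$ and $d\ge k+2$ there is a series of depth at most $d$, over an extension of $\kk$, for which the identity fails at $n=2k+1+\lfloor(d-k)/2\rfloor$.
\end{theorem}

The curve has $k+2$ free parameters here once $X$ is translated suitably, or $k+3$ before that, whereas in Theorem~\ref{thm:sun} it is a rational curve that depends on $x$ alone.

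\emph{Two converses $($Section~$\ref{sec:conv})$.} A \emph{bilinear recurrence of span $\ell$} is an equation
\begin{equation}\label{eq:bil}
\sum_{0\le j\le\ell/2}c_j\,H_{n-j}H_{n-\ell+j}=0
\end{equation}
with constants $c_j\in\kk$ that are not all zero. We call it \emph{universal} for $\cO$ if it holds for every series $S$ belonging to $\cO$, over every extension of $\kk$, and all $n\ge\ell+n_0(S)$. A bar denotes conjugation over $\kk(X)$.

\begin{theorem}\label{thm:converse}
Let $\cO$ be an order of any genus, let $k\ge1$, and let $\alpha,\kappa\in\kk$ with $\kappa\ne0$. The following conditions on the recurrence
\begin{equation}\label{eq:shape}
H_nH_{n-2k-2}-\alpha\,H_{n-1}H_{n-2k-1}=\kappa\,H_{n-k-1}^{\,2}
\end{equation}
are equivalent.
\begin{enumerate}
\item[(a)] Every series belonging to $\cO$, over every extension of $\kk$, satisfies it for all large $n$.
\item[(b)] It is universal for $\cO$.
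\item[(c)] There is a monic $\mu\in\cO$ of degree $k+1$ with $\mu\bar\mu=y-xX$ for some $x,y\in\kk$, and $\alpha=x^2$, $\kappa=x^{k+1}T_\mu(y/x)$, where $T_\mu=\mu+\bar\mu$.
\end{enumerate}
\end{theorem}

In characteristic $\ne2$, such a $\mu$ is a solution of the almost-Pell equation $F^2-(T^2-4E)G^2=y-xX$ in polynomials $F,G$. The two-term case $\kappa=0$ is settled in Remark~\ref{rem:kappa0}.

\begin{theorem}\label{thm:all}
Let $k\ge1$ and $x,\kappa\in\kk$ with $x\ne0$. Let $(\tau_n)_{n\ge0}$ be non-zero elements of $\kk$ with $\tau_0=1$ and
\[
\tau_n\tau_{n-2k-2}-x^2\tau_{n-1}\tau_{n-2k-1}=\kappa\,\tau_{n-k-1}^2\qquad(n\ge2k+2).
\]
Then $\tau_n=H_n(S)$ for a series $S$ as in Theorem~\ref{thm:main}, with these values of $x$ and $\kappa$, of depth at most $k+1$.
\end{theorem}

\emph{Arbitrary quadratic series $($Section~$\ref{sec:general})$.} Without a solution of the almost-Pell equation a bilinear recurrence still exists, but it can be exponentially longer.

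\begin{theorem}\label{thm:somos}
Let $g\ge1$.
\begin{enumerate}
\item[(i)] Every order of genus $g$ has a universal bilinear recurrence of span $2^{g+1}$.
\item[(ii)] Let $\omega_1,\dots,\omega_g$ be indeterminates over any field, let $P=\prod_i(X-\omega_i-\omega_i^{-1})$, and let $L$ have the weights $s_n=0$, $\lambda_n=1$. The series $\sum_nL(X^nP)X^{-n-1}$ belongs to an order of genus $g$, and no bilinear recurrence of span less than $2^{g+1}$ holds for it for all large $n$.
\end{enumerate}
\end{theorem}

\emph{Motzkin paths $($Section~$\ref{sec:motzkin})$.} For $d\ge1$ we say that weights in an extension of $\kk$ are of \emph{type $d$} if $s_n=0$ for $2n\ge d$ and $\lambda_n=1$ for $2n>d$. They are \emph{free} if the remaining $d$ weights are algebraically independent over $\kk$. The weights of Theorem~\ref{thm:sun} are those of type $2N+1$, and the condition $s_N=0$ singles out type $2N$.

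\begin{corollary}\label{cor:motzkin}
Let $P\in\kk[X]$ be monic of degree $g\ge1$, and let $\cH_n=\det\bigl(L(X^{i+j}P)\bigr)_{0\le i,j<n}$.
\begin{enumerate}
\item[(i)] Let $P=P_k$ with $x\in\kk$. For weights of type $d$, \eqref{eq:sun} holds for $n\ge2k+2+\max(0,\lfloor(d-k)/2\rfloor)$. If $d\ge k+2$ and the weights are free, it fails for the preceding value of $n$. So both bounds of \cite{Sun} are best possible.
\item[(ii)] Let $k\ge1$, $\alpha,\kappa\in\kk$ and $\kappa\ne0$. The $\cH_n$ satisfy \eqref{eq:shape} for all large $n$, for all weights of all types, if and only if there is $x\in\kk$ such that $P$ divides $U_k-xU_{k-1}$, $\alpha=x^2$ and $\kappa=1-x^2$.
\item[(iii)] There is a bilinear recurrence of span $2^{g+1}$, depending only on $P$, that holds for all weights of type $d$ and all $n\ge2^{g+1}+\max(0,\lfloor(d-g)/2\rfloor)$. For generic $P$ the span cannot be reduced.
\end{enumerate}
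\end{corollary}

\subsection{Related work}\label{ss:related}
\emph{Recurrences of span $2k+2$.} For $k=1$, \eqref{eq:main} is the Somos-4 recurrence. Its Hankel determinant solutions are treated in \cite{Xin,CHX,Hon,WZ,CL,LWZ}. For $k=2$, van der Poorten \cite[\S2.4]{vdP} derived \eqref{eq:main} from the continued fraction of a reduced function on the curve $Y^2-TY+E=0$ with linear $E$, assuming that all partial quotients are linear. Hone \cite{Hon} expressed such continued fractions through Hankel determinants. For general $k$ the cases known to us are those of \cite{Yu,Sun} and the theorem of Han and Pedon \cite[Theorem~C]{HP}, conjectured in \cite{OP}, which we recover in \S\ref{ss:HP}.

Our starting point was \cite[Remark~7.2]{Sun}. There Yu's operator $\Lambda$ is identified with the function $t^k(t-x)$ on a nodal curve, whose norm is $1+x^2-xX$. We keep only the linearity of this norm. The proof of Theorem~\ref{thm:all} uses the classical idea that commuting difference operators define an algebraic curve \cite{vMM}. For almost-Pell equations see \cite{BC}.

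\emph{Longer recurrences.} Hone \cite{Hon} proved a recurrence of span $8$ for generic Hankel determinants in genus two, and explained how a conjectural analytic formula would give Somos recurrences in every genus (see also \cite{BEH}). Bounding the span by the dimension of a space of theta functions, as we do for Theorem~\ref{thm:somos}(i), is a known method. What we add is that the recurrence holds for singular curves, over every field, with an explicit range, and that the span $2^{g+1}$ is optimal.

\subsection{Organization and notation}
Section~\ref{sec:prelim} reduces all questions to generic series. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rec}, Theorems~\ref{thm:converse} and~\ref{thm:all} in Section~\ref{sec:conv}, Theorem~\ref{thm:somos} in Section~\ref{sec:general}, and Corollary~\ref{cor:motzkin} in Section~\ref{sec:motzkin}. Section~\ref{sec:remarks} discusses the hypothesis that $S$ is quadratic and a question that remains open. We write $\{f\}$ for the part of $f\in K((X^{-1}))$ of negative degree, and dots at the end of a series stand for terms of lower degree.

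\section{Preliminaries}\label{sec:prelim}

\subsection{Remainders and tails}\label{ss:remainders}
Let $S$ be an irrational moment series over $K$, and let $L_S$ be the functional with $L_S(X^n)=b_n$. Each $f\in W_S$ is uniquely of the form $f=f^\circ S-G$ with $f^\circ,G\in K[X]$. The form
\[
f\wedge f'=f^\circ f'-f'^{\,\circ}f
\]
takes values in $K[X]$ and is $K[X]$-bilinear and alternating. So every endomorphism $\Lambda$ of the free module $W_S$ satisfies
\begin{equation}\label{eq:trdet}
f\wedge\Lambda f'+\Lambda f\wedge f'=\operatorname{tr}(\Lambda)\,f\wedge f',\qquad\Lambda f\wedge\Lambda f'=\det(\Lambda)\,f\wedge f'.
\end{equation}

We call $S$ \emph{normal} if all $H_n$ are non-zero, and we recall some classical facts about this case \cite{Wall}. Let $p_n$ be the monic orthogonal polynomials of $L_S$, and put $h_n=H_{n+1}/H_n$, $h_{-1}=1$ and $\lambda_n=h_n/h_{n-1}$. The \emph{remainders} $r_{-1}=1$ and $r_n=\{p_nS\}=h_nX^{-n-1}+\cdots$ have $r_n^\circ=p_n$, and there are $s_n\in K$ with
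\begin{equation}\label{eq:three}
Xr_n=r_{n+1}+s_nr_n+\lambda_nr_{n-1},\qquad r_n\wedge r_{n-1}=h_{n-1}\qquad(n\ge0).
\end{equation}
Thus $r_{n-1},r_n$ is a basis of $W_S$. Every choice of $s_n$ and $\lambda_n\ne0$ $(n\ge0)$ occurs, and $L_S=L^{(s,\lambda)}$ if $\lambda_0=1$. The \emph{tails} $S^{(m)}=r_m/r_{m-1}$ are normal moment series with $S^{(0)}=S$ and
\begin{equation}\label{eq:tail}
S^{(m)}=\frac{\lambda_m}{X-s_m-S^{(m+1)}},\qquad H_j(S^{(m)})=\frac{H_{m+j}}{H_m\,h_{m-1}^{\,j}}.
\end{equation}
For series that are not normal we need only the following well-known fact.

\begin{lemma}\label{lem:gap}
Let $S$ be irrational, let $m,r\ge0$, and suppose that $H_{m+1}=\dots=H_{m+r}=0$. Then there is a non-zero $f\in W_S$ with $\deg f^\circ\le m$ and $\deg f<-m-r$.
\end{lemma}

\begin{proof}
Let $i\le m$ be maximal with $H_i\ne0$. There is a monic $Q$ of degree $i$ with $L_S(X^jQ)=0$ for $j<i$. As $S$ is irrational, there is a least $e\ge i$ with $L_S(X^eQ)\ne0$. In the basis $1,\dots,X^{i-1},Q,XQ,\dots,X^{e-i}Q$ the form $(u,v)\mapsto L_S(uv)$ is block diagonal, and its blocks have the determinants $H_i$ and $\pm L_S(X^eQ)^{e-i+1}$. So $H_{e+1}\ne0$, which forces $e+1>m+r$. Take $f=\{QS\}$, which has degree $-e-1$.
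\end{proof}

\subsection{Series belonging to an order}\label{ss:orders}
Fix $\cO=\cO(T,E)$ of genus $g$, and put $\Delta=T^2-4E$. Since $\bar\theta\ne0$ has negative degree, it is not a polynomial. So $Y^2-TY+E$ is irreducible over every extension of $\kk$, and series belonging to $\cO$ are irrational.

Let $S$ belong to $\cO$, and write $\theta=A+BS$ and $\theta S=C+DS$. Multiplication by $\theta$ on $W_S$ has trace $A+D=T$ and determinant $AD-BC=E$. Hence $BS^2+(A-D)S-C=0$ is an equation of discriminant $\Delta$, and
\begin{equation}\label{eq:param}
S=\frac{D-\bar\theta}{B},\qquad\deg D<\deg B,\qquad B\mid D^2-TD+E.
\end{equation}
Conversely, if $B\ne0$ and $D$ satisfy the last two conditions, then $S=(D-\bar\theta)/B$ belongs to $\cO$, because $\theta=T-D+BS$ and $\theta S=(TD-D^2-E)/B+DS$.

Let $S$ be any irrational moment series with $B_2S^2+B_1S+B_0=0$, where the $B_i$ are polynomials and $B_2\ne0$. Then $\{B_2S\}$ maps $W_S$ into itself, and its norm is a non-zero polynomial of smaller degree than its trace. After scaling, we may take $\{B_2S\}$ as $\bar\theta$. So if $B_1^2-4B_0B_2$ has degree $2g+2\ge4$, then $S$ belongs to an order of genus $g$. If the degree is $2$, we first multiply the equation by $X$.

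For $f\in W_S$ we have $\bar f=f-f^\circ(S-\bar S)$. It follows that, for every $\mu$ with $\mu W_S\subseteq W_S$,
\begin{equation}\label{eq:circ}
(\mu f)^\circ=\bar\mu f^\circ+\mu^\circ f,\qquad\text{and}\qquad B_S=\theta^\circ=\frac{\theta-\bar\theta}{S-\bar S}.
\end{equation}

\begin{lemma}\label{lem:ops}
Let $S$ belong to $\cO$ and have depth $d$, and let $B=B_S$.
\begin{enumerate}
\item[(i)] For $c\in K^\times$ the series $cS$ and $S'=S/(1-cS)$ belong to $\cO$, and
\[
H_n(cS)=c^nH_n,\qquad B_{cS}=B/c,\qquad H_n(S')=H_n,\qquad B_{S'}=B(1-cS)(1-c\bar S).
\]
If $d\le g$, then $S'$ has depth $g+1$.
\item[(ii)] If $S$ is normal and $m\ge1$, then $S^{(m)}$ belongs to $\cO$ and has depth at most $\max(g,d-2m)$. If $d=g$, then $-B_{S^{(m)}}$ is monic of degree $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $W_{S'}=(1-cS)^{-1}W_S$, and the formulas for $B$ follow from \eqref{eq:circ}. If $d\le g$, then $\deg\bar S=g+1-d>0$, which gives the depth of $S'$. Passing from $S$ to $S'$ divides
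\[
\frac{S(X)-S(Z)}{Z-X}=\sum_{i,j\ge0}b_{i+j}X^{-i-1}Z^{-j-1}
\]
by $(1-cS(X))(1-cS(Z))$. This is a unitriangular congruence of the Hankel matrix, so $H_n(S')=H_n$.

(ii) We have $W_{S^{(m)}}=r_{m-1}^{-1}W_S$ and $S^{(m)}-\bar S^{(m)}=(S-\bar S)h_{m-1}/(r_{m-1}\bar r_{m-1})$. So by \eqref{eq:circ}
\[
h_{m-1}B_{S^{(m)}}=B\,r_{m-1}\bar r_{m-1}=B\,r_{m-1}^2-(\theta-\bar\theta)\,p_{m-1}r_{m-1}.
\]
The first term has degree $d-2m$, and the second is $-h_{m-1}X^g+\cdots$.
\end{proof}

\subsection{Generic series}\label{ss:generic}
Let $\cV_d$ be the affine variety of the pairs $(B,D)$ in \eqref{eq:param} with $B$ monic of degree $d$. We identify its points with the corresponding series. Up to a scalar factor, every series of depth $d$ is a point of $\cV_d$, and the $H_n$ are polynomials with integer coefficients in the coefficients of $T,E,B,D$.

Let $\cC$ be the curve $Y^2-TY+E=0$. We regard $\cO$ as its coordinate ring, with $\bar\theta=Y$. Any $d$ points $\pi_b=(\xi_b,\eta_b)$ of $\cC$ with distinct abscissas define a point of $\cV_d$, given by $B=\prod_b(X-\xi_b)$ and $D(\xi_b)=\eta_b$.

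\begin{lemma}\label{lem:generic}
Let $\kk$ be algebraically closed, and let $d\ge g$ and $m\ge0$.
\begin{enumerate}
\item[(i)] $\cV_d$ is irreducible of dimension $d$.
\item[(ii)] The space $V_m=\{f=G-Q\bar\theta\in\cO:\deg Q<m,\ \deg f<d-m\}$ has dimension $d$. For each basis $f_1,\dots,f_d$ of $V_m$ there is a constant $c\ne0$ such that, at the point defined by $\pi_1,\dots,\pi_d$,
\begin{equation}\label{eq:alternant}
H_m=c\,\frac{\det\bigl(f_a(\pi_b)\bigr)_{1\le a,b\le d}}{\prod_{a<b}(\xi_b-\xi_a)}.
\end{equation}
In particular $H_m$ does not vanish identically on $\cV_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variety is cut out by $d$ equations in a space of dimension $2d$, so all its components have dimension at least $d$. The part where $B$ is squarefree is the image, with finite fibres, of an open subset of the irreducible variety $\cC^d$. It remains to show that the rest has dimension less than $d$.

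Suppose that $B$ has $r<d$ distinct roots, and let $\xi$ be a multiple one. At each root, $D$ can take at most two values. If $\Delta(\xi)=0$, then $B$ depends on at most $r-1$ parameters and $D$ on at most $d-r$. If $\Delta(\xi)\ne0$, then $(2D-T)^2=\Delta\ne0$ and $(2D-T)D'=T'D-E'$ at $\xi$, so $D'(\xi)$ is determined by $D(\xi)$. Then $B$ depends on $r$ parameters and $D$ on at most $d-r-1$.

(ii) On the space of pairs $(Q,G)$ with $\deg Q<m$ and $\deg G<m+d$ consider the linear map $\Psi=(\Psi_1,\Psi_2)$. Here $\Psi_1$ lists the $2m$ coefficients of $X^i$, $d-m\le i<d+m$, in $G-Q\bar\theta$, and $\Psi_2$ is the remainder of $G-QD$ modulo $B$. The source and the target have dimension $2m+d$, and we compute $\det\Psi$ in two ways.

First substitute $G=QD-G_1B+G_0$ with $\deg G_1<m$ and $\deg G_0<d$. This change of variables has determinant $\pm1$. It gives $\Psi_2=G_0$ and $G-Q\bar\theta=B(QS-G_1)+G_0$. As $B$ is monic, $\pm\det\Psi$ is the determinant of the map that sends $(Q,G_1)$ to the coefficients of $X^i$, $-m\le i<m$, in $QS-G_1$. Hence $\det\Psi=\pm H_m$.

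Secondly, $\Psi_1$ does not depend on $(B,D)$, and its kernel is $V_m$. We claim that it is onto. The coefficients with $i\ge0$ can be prescribed through $G$. If $m>d$, the others are given by the $(m-d)\times m$ Hankel matrix of $\bar\theta$. A linear relation between its rows would yield $Q_1\ne0$ with $\deg Q_1<m-d$ such that $f=\{Q_1\bar\theta\}$ has degree less than $-m$. Then $\bar f=f+Q_1(\theta-\bar\theta)$ has degree at most $m-d+g$. So the non-zero polynomial $f\bar f$ would have degree at most $g-d-1<0$, which is absurd.

Thus $\dim V_m=d$, and $\det\Psi$ is a non-zero constant times the determinant of $\Psi_2$ on $V_m$. Evaluating the remainders at the $\xi_b$ gives \eqref{eq:alternant}. The numerator is not identically zero, because the $f_a$ are linearly independent functions on $\cC$.
\end{proof}

For arbitrary $\kk$ and $d\ge g$, a \emph{generic series of depth $d$} is a point of $\cV_d$, over an extension of $\kk$, whose coordinates have transcendence degree $d$ over $\kk$. By Lemma~\ref{lem:generic} such series exist and are normal. A polynomial identity over $\kk$ that holds for one of them holds for all points of $\cV_d$.

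\begin{lemma}\label{lem:transfer}
If \eqref{eq:bil} holds for one $n\ge\ell$ and one generic series of depth $g$, then it is universal for $\cO$.
\end{lemma}

\begin{proof}
Let $\Phi_m(S)$ be the left-hand side of \eqref{eq:bil} for $n=m+\ell$. Its vanishing is not affected by scaling $S$. For normal $S$, \eqref{eq:tail} shows that $\Phi_m(S)=0$ if and only if $\Phi_0(S^{(m)})=0$.

\emph{Step 1: $\Phi_0$ vanishes on $\cV_g$.} Let $S$ be generic of depth $g$. By Lemma~\ref{lem:ops}(ii), $-S^{(1)}$ is a point of $\cV_g$. Since $\bar S=-X+\cdots$, conjugating \eqref{eq:tail} gives $\bar S^{(1)}=X-s_0+\lambda_0X^{-1}+\cdots$. So $s_0$, $\lambda_0$ and hence $S$ are rational in the coordinates of $-S^{(1)}$, and $-S^{(1)}$ is again generic. By induction $-S^{(m)}$ is generic for all $m\ge1$, and the claim follows.

\emph{Step 2: $\Phi_0$ vanishes on all series of depth at most $g+1$.} Let $S$ be generic of depth $g$ and let $c$ be a new indeterminate. By Lemma~\ref{lem:ops}(i), $S'=cS/(1-cS)$ is a point of $\cV_{g+1}$ with $\Phi_0(S')=0$. It determines $cS=S'/(1+S')$, and hence $c$ and $S$, so it is generic. Thus $\Phi_0$ vanishes on $\cV_{g+1}$. Lemma~\ref{lem:ops}(i) reduces the smaller depths to this case.

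\emph{Step 3.} Let $S$ be generic of depth $d\ge g+1$, and let $m\ge n_0(S)$. Then $d-2m\le g+1$, so $S^{(m)}$ has depth at most $g+1$, and $\Phi_m(S)=0$ by Step~2. Hence $\Phi_m$ vanishes on $\cV_d$. The depths $d\le g$ are again reduced to $g+1$ by Lemma~\ref{lem:ops}(i).
\end{proof}

\section{Cigler's recurrence for quadratic series}\label{sec:rec}

\subsection{Proof of Theorem \texorpdfstring{\ref{thm:main}}{1.2}}\label{ss:proofmain}
The recurrence and its first defect are contained in one identity.

\begin{proposition}\label{prop:key}
In the situation of Theorem~\ref{thm:main} let $m\ge0$ and $d\le2m+k+2$, and let $c$ be the coefficient of $X^{2m+k+2}$ in $B=B_S$. Then
\begin{equation}\label{eq:key}
H_{m+2k+2}\,(H_m-c\,H_{m+1})-x^2H_{m+2k+1}H_{m+1}=\kappa\,H_{m+k+1}^{\,2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ops}(i) we may assume that $d\ge k+1$ and that $B$ is monic. Then \eqref{eq:key} is a polynomial identity on $\cV_d$, so we may assume that $S$ is normal. By \eqref{eq:circ} the polynomials $\Omega_{i,j}=r_i\wedge\theta r_j$ are
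\begin{equation}\label{eq:Omega}
\Omega_{i,j}=\theta\,p_ir_j-\bar\theta\,p_jr_i-B\,r_ir_j.
\end{equation}
As $\bar\theta=E/\theta$, the three terms on the right are
\[
h_jX^{k+i-j}+\cdots,\qquad xh_iX^{j-i-k-1}+\cdots,\qquad-c\,h_ih_jX^{2m+k-i-j}+\cdots.
\]
Taking polynomial parts, we obtain for $i\ge m$
\begin{equation}\label{eq:diag}
\Omega_{i,i+k}=h_{i+k}\,(1-c\,\delta_{i,m}h_m),\qquad\Omega_{i,i+k+1}=xh_i.
\end{equation}

Let $x\ne0$ and $w=y/x$. Multiplication by $\theta$ on the plane $W_S/(X-w)W_S$ has determinant $E(w)=0$, so its rank is at most $1$. Therefore $\Omega_{i,j}(w)=u_iv_j$ for suitable $u_i,v_j\in K$. By \eqref{eq:diag}, for $i\ge m$ we have $u_i\ne0$ and
\[
\frac{u_{i+1}}{u_i}=\frac{\Omega_{i+1,i+k+1}}{\Omega_{i,i+k+1}}=\frac{h_{i+k+1}}{xh_i}.
\]
So after rescaling we have $u_i=x^{-i}H_{i+k+1}/H_i$ for $i\ge m$. Put $e=m+k+1$. The case $i=m$ of \eqref{eq:diag} now gives
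\[
v_{e-1}=x^m\,\frac{H_m-cH_{m+1}}{H_{e-1}},\qquad v_e=x^{m+1}\,\frac{H_{m+1}}{H_e}.
\]
By \eqref{eq:trdet} and \eqref{eq:three}, $\Omega_{e,e-1}-\Omega_{e-1,e}=T\,h_{e-1}$. Hence $u_ev_{e-1}-u_{e-1}v_e=T(w)H_e/H_{e-1}$. Multiplication by $x^{k+1}H_eH_{e-1}$ yields \eqref{eq:key}.

Let $x=0$, so that $\kappa=y^{k+1}$ and $\bar\theta=yX^{-k-1}+\cdots$. The coefficient of $X^{-1}$ in \eqref{eq:Omega} vanishes, and for $j=i+k+1$ this says
\begin{equation}\label{eq:unit}
h_{i+k+1}\,(1-c\,\delta_{i,m}h_m)=y\,h_i\qquad(i\ge m).
\end{equation}
The product of these equations for $m\le i\le m+k$ is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=m+2k+2$. If $m\ge n_0(S)$, then $d\le2m+k+1$, so $c=0$ and \eqref{eq:key} is \eqref{eq:main}. If $d-k$ is even and positive and $m=n_0(S)-1$, then $d=2m+k+2$, and \eqref{eq:key} gives the stated difference. It is non-zero for a generic series of depth $d$, because such a series is normal. If $d-k\ge3$ is odd, take a generic series of depth $d-1$.
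\end{proof}

\subsection{The recurrence of Han and Pedon}\label{ss:HP}
Let $k\ge1$ and $[k]_q=1+q+\dots+q^{k-1}$. The $k$-th $q$-metallic number is the power series $\Phi=\sum_if_iq^i$ with
\[
q\,\Phi^2+\bigl((1+q^k)(1-q)-q[k]_q\bigr)\Phi=1
\]
\cite[\S2.1]{HP}. We put $f_i=0$ for $i<0$.

\begin{corollary}\label{cor:HP}
For $-k\le\ell\le k+1$ the determinants $H_n=\det(f_{i+j+\ell})_{0\le i,j<n}$ satisfy
\[
H_nH_{n-2k-2}=H_{n-1}H_{n-2k-1}-H_{n-k-1}^{\,2}\qquad\bigl(n\ge2k+2+\max(0,\lfloor(1-\ell)/2\rfloor)\bigr).
\]
\end{corollary}

\begin{proof}
Let $S=X^{-1}\Phi(X^{-1})$, $A=(X^k+1)(X-1)$ and $\theta=A+X^{k+1}S$. The equation of $\Phi$ becomes $\theta S=X^k+X[k]_XS$. So multiplication by $\theta$ on $W_S$ has trace $T=A+X[k]_X$ and determinant $X(X^{2k}-1)-X^{2k+1}=-X$. Thus $x=1$, $y=0$ and $\kappa=T(0)=-1$. In terms of $X^\ell S$ the two relations read
\[
\theta=A+X^{k+1-\ell}\cdot X^\ell S,\qquad\theta\cdot X^\ell S=X^{k+\ell}+X[k]_X\cdot X^\ell S.
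\]
Hence $\{X^\ell S\}$ belongs to $\cO(T,-X)$ and has depth $k+1-\ell$, and Theorem~\ref{thm:main} applies.
\end{proof}

For $0\le\ell\le k+1$ this is \cite[Theorem~C]{HP}, which is proved there by evaluating the determinants. The negative shifts are not covered by that theorem.

\section{Two converses}\label{sec:conv}

\subsection{Necessity of the almost-Pell equation}\label{ss:pell}
We test recurrences on the series $S_*=1/\theta$. It belongs to $\cO$ because $W_{S_*}=\theta^{-1}\cO$, and $n_0(S_*)=0$ because $\theta=T-ES_*$. Since $S_*=X^{-g-1}+\cdots$, we have
\begin{equation}\label{eq:star}
H_1(S_*)=\dots=H_g(S_*)=0,\qquad H_{g+1}(S_*)=\pm1.
\end{equation}
A further run of zeros produces an element of small norm. Indeed, suppose that $H_{m+1}(S_*)=\dots=H_{m+r}(S_*)=0$, and take $f=f^\circ S_*-G$ from Lemma~\ref{lem:gap}. Then $\deg G<m$, and the conjugate $\mu=f^\circ-G\bar\theta$ of $\theta f$ satisfies
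\begin{equation}\label{eq:small}
0\ne\mu\in\cO,\qquad\deg\mu\le m,\qquad\deg\bar\mu\le g-m-r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If (c) holds, then $\deg\bar\mu<0$, so $T_\mu$ is monic of degree $k+1$ and $\kk[X]+\kk[X]\mu$ is an order of genus $k$. Every series belonging to $\cO$ belongs to this order, and Theorem~\ref{thm:main} gives (a). Lemma~\ref{lem:transfer} shows that (a) implies (b).

Assume (b). Apply \eqref{eq:shape} to $S_*$ with $n=2k+2+i$ and $1\le i\le g-1$. The left-hand side vanishes by \eqref{eq:star}, so $H_{k+2}(S_*)=\dots=H_{k+g}(S_*)=0$. By \eqref{eq:small} with $m=k+1$ and $r=g-1$, there is a monic $\mu\in\cO$ with $\deg\mu\le k+1$ and $\deg\bar\mu\le-k$. As $\mu\bar\mu$ is a non-zero polynomial, it has the form $y-xX$, and $\deg\mu$ is $k$ or $k+1$.

Suppose that $\mu$ does not satisfy (c), and let $S$ be a generic series of depth $g$, over a field $K$. We claim that for all large $m$
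\begin{equation}\label{eq:ratios}
\frac{H_{m+j}H_{m-j}}{H_m^2}=\prod_{|i|<j}\lambda_{m+i}^{\,j-|i|}\in\kk^\times\qquad(j=k,\ k+1).
\end{equation}
If $\deg\mu=k+1$, then Theorem~\ref{thm:main} gives a second recurrence \eqref{eq:shape} with a different pair of coefficients. The difference of the two recurrences gives the case $j=k$. If $\deg\mu=k$, then $x=0$. Moreover $k\ge g+1\ge2$, because $\mu-\bar\mu$ is a non-zero multiple of $\theta-\bar\theta$. Now Theorem~\ref{thm:main}, with $k-1$ in place of $k$, gives the case $j=k$. In both situations the case $j=k+1$ follows from \eqref{eq:shape}.

Let $z$ act by the shift on sequences with values in the abelian group $K^\times/\kk^\times$. By \eqref{eq:ratios}, a tail of the sequence $(\lambda_m)$ is annihilated by $[k]_z^2$ and $[k+1]_z^2$. These generate the unit ideal of $\Z[z]$, since $[k+1]_z-z[k]_z=1$. So $\lambda_m\in\kk^\times$ for some $m\ge1$. The recurrence $H_nH_{n-2}=\lambda_mH_{n-1}^2$ holds for $S$ at $n=m+1$, and so it is universal by Lemma~\ref{lem:transfer}. But by \eqref{eq:star} it fails for $S_*$ at $n=g+2$. This contradiction proves (c).
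\end{proof}

\begin{remark}\label{rem:kappa0}
For $\kappa=0$, the recurrence \eqref{eq:shape} is universal if and only if $\cO$ contains a monic $\mu$ of degree $2k+1$ with $\mu\bar\mu=\alpha$. Indeed, for a normal series the recurrence says that $h_{i+2k+1}=\alpha h_i$. Given $\mu$, this holds for large $i$ by \eqref{eq:unit}, and Lemma~\ref{lem:transfer} applies. Conversely, if it holds for a generic series of depth $g$ and all $i\ge0$, then $H_{2k+1+j}=\alpha^jH_{2k+1}H_j$ on $\cV_g$ for all $j\ge1$. By Lemma~\ref{lem:transfer} the same is true for $S_*$. So \eqref{eq:star} and \eqref{eq:small}, with $m=2k+1$ and $r=g$, give a monic $\mu$ of degree $2k+1$ with constant norm. By the first part, this norm is $\alpha$.
\end{remark}

\subsection{Solutions without zero terms}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $n\ge0$ put
\[
h_n=\frac{\tau_{n+1}}{\tau_n},\qquad a_n=-\frac{h_{n+k+1}}{xh_n},\qquad c_n=-\frac{xh_n}{h_{n+k}},\qquad s_n=a_n+c_n,
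\]
and $\lambda_n=h_n/h_{n-1}$ with $h_{-1}=1$. Let $S$ be the normal series with these coefficients in \eqref{eq:three}. Then $H_n(S)=\tau_n$.

Let $e\ge k+1$ and $\varrho=\tau_{e+k+1}\tau_{e-k}/(\tau_e\tau_{e+1})$. Divide the recurrence at $n=e+k+1$ by $\varrho\tau_e^2$, and the recurrence at $n=e+k+2$ by $\varrho\tau_{e+1}^2$. This gives
\[
\frac{h_e}{h_{e-k-1}}-x^2\frac{h_e}{h_{e+k}}=\frac\kappa\varrho=\frac{h_{e+k+1}}{h_e}-x^2\frac{h_{e-k}}{h_e},
\]
which means that $s_{n+k+1}=a_n+c_{n+1}$ for $n\ge0$. The definitions also give
\[
a_nc_n=\lambda_{n+k+1},\qquad a_{n-1}c_n=\lambda_n,\qquad c_n\lambda_{n+k}=\lambda_nc_{n-1}\qquad(n\ge1).
\]
Put $\rho_n=r_{n+k+1}+c_nr_{n+k}$. Expand $X\rho_n$ by \eqref{eq:three} and compare the coefficients of $r_{n+k+1}$, $r_{n+k}$ and $r_{n+k-1}$. The identities above show that
\[
X\rho_n=\rho_{n+1}+s_n\rho_n+\lambda_n\rho_{n-1}\qquad(n\ge1).
\]
So $w_n=r_{n+1}\rho_n-\rho_{n+1}r_n$ satisfies $w_n=\lambda_nw_{n-1}$. Since $\deg w_n\to-\infty$, all $w_n$ vanish. Hence $\rho_n=\nu r_n$ for $n\ge0$, where $\nu=\rho_0/r_0=-xX^{-k}+\cdots$.

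As $r_0,r_1$ is a basis of $W_S$, we have $\nu W_S\subseteq W_S$. By \eqref{eq:trdet} the determinant of multiplication by $\nu$ is
\[
E=(\rho_1^\circ\rho_0-\rho_0^\circ\rho_1)/h_0=-xX+\cdots,
\]
so $E=y-xX$ for some $y\in\kk$. Its eigenvalues are $\nu$ and $\theta=E/\nu$, and $\theta$ is monic of degree $k+1$. Thus the trace $T$ is monic of degree $k+1$, and $S$ belongs to $\cO(T,E)$, with $\bar\theta=\nu$. By \eqref{eq:circ}, $B_SS=\theta-\rho_0^\circ$, which has degree at most $k$. So the depth is at most $k+1$. Finally $x^{k+1}T(y/x)=\kappa$ by Theorem~\ref{thm:main}, because $\tau_{k+1}\ne0$.
\end{proof}

\section{Arbitrary quadratic series}\label{sec:general}

\subsection{The upper bound}
We use three classical facts about a smooth projective complex curve $\widehat\cC$ of genus $g$ and its theta divisor $\Theta\subset\Pic^{g-1}$.
\begin{enumerate}
\item The symmetric power $\widehat\cC^{(g)}$ maps birationally onto $\Pic^g$ (Jacobi inversion).
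\item Let $f_1,\dots,f_g$ be a basis of the sections of a line bundle $\cL$ of degree $2g-1$. Then the divisor of the section $\det(f_a(\pi_b))$ of $\cL^{\boxtimes g}$ is the sum of the diagonals of $\widehat\cC^{\,g}$ and the pullback of $\Theta$ under $(\pi_b)\mapsto\cL(-\sum_b\pi_b)$ \cite[Chapter~II]{Fay}.
\item The line bundle of a sum of two translates of $\Theta$ has a space of sections of dimension $2^g$ \cite[\S16]{Mum}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:somos}(i)]
Let $\ell=2^{g+1}$. By Lemma~\ref{lem:transfer} it suffices to show that the $2^g+1$ products $H_jH_{\ell-j}$, $0\le j\le2^g$, are linearly dependent over $\kk$ as functions of $g$ points $\pi_1,\dots,\pi_g$ of $\cC$.

\emph{Step 1: a general complex curve.} Let $\kk=\C$, and let the $2g+2$ coefficients of $T-X^{g+1}$ and $E$ be algebraically independent over $\Q$. Then $\cC$ is smooth, and its completion $\widehat\cC$ has genus $g$. It has two points $\infty_+$ and $\infty_-$ at infinity, at which $f\in\cO$ has poles of orders $\deg f$ and $\deg\bar f$. For $f=G-Q\bar\theta$ we have $\bar f=f-Q(\theta-\bar\theta)$. So the space $V_m$ of Lemma~\ref{lem:generic}, for $d=g$, is the space of sections of the line bundle $\cL_m$ of the divisor
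\[
(g-m-1)\,\infty_++(g+m)\,\infty_-.
\]
This divisor has degree $2g-1$, and the sum of the divisors for $m=j$ and $m=\ell-j$ does not depend on $j$.

Let $\Theta_m\subset\Pic^g$ be the divisor of the classes $\mathcal M$ with $\cL_m\otimes\mathcal M^{-1}\in\Theta$. By \eqref{eq:alternant} and facts (1) and (2), the quotient $H_jH_{\ell-j}/(H_0H_\ell)$ is a rational function on $\Pic^g$ with divisor $\Theta_j+\Theta_{\ell-j}-\Theta_0-\Theta_\ell$. By fact (3) these quotients lie in a space of dimension $2^g$, so they are linearly dependent.

\emph{Step 2: specialization.} Let $R$ be the polynomial ring over $\Z$ in the coefficients of $T-X^{g+1}$ and $E$. The ring
\[
R[\xi_1,\eta_1,\dots,\xi_g,\eta_g]\big/\bigl(\eta_b^2-T(\xi_b)\eta_b+E(\xi_b):1\le b\le g\bigr)
\]
is a free $R$-module. By Lagrange interpolation, the products $H_jH_{\ell-j}$ become elements of this ring after multiplication by a suitable power of $\prod_{a<b}(\xi_b-\xi_a)$. Consider the matrix of their coordinates. By Step~1 its minors of order $2^g+1$ vanish under an embedding $R\to\C$, so they are zero in $R$. Therefore they vanish for every choice of $T$ and $E$ over every field.
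\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:somos}(ii)]
The series belongs to an order of genus $g$ by Lemma~\ref{lem:weights}(i) below. Let $\rho_i=\omega_i+\omega_i^{-1}$. By Christoffel's formula (see \cite[Lemma~2.5]{Sun}),
\[
H_n=(-1)^{ng}\,\frac{\det\bigl(U_{n+a-1}(\rho_b)\bigr)_{1\le a,b\le g}}{\prod_{a<b}(\rho_b-\rho_a)}.
\]
Since $(\omega_i-\omega_i^{-1})U_n(\rho_i)=\omega_i^{n+1}-\omega_i^{-n-1}$, we see that $(-1)^{ng}H_n$ is a non-zero constant multiple of
\[
\sum_{\eps\in\{\pm1\}^g}\ \prod_i\eps_i\,\omega_i^{(n+1)\eps_i}\prod_{a<b}\bigl(\omega_b^{\eps_b}-\omega_a^{\eps_a}\bigr).
\]

Suppose that \eqref{eq:bil} holds for all large $n$, with $\ell<2^{g+1}$. A recurrence of span $\ell$ is also one of span $\ell+2$, so we may assume that $\ell=2^{g+1}-2+\eta$ with $\eta\in\{0,1\}$. Write $\ell-2j=2i+\eta$, where $0\le i<2^g$.

The left-hand side of \eqref{eq:bil} is a linear combination of distinct exponential functions of $n$, and the coefficient of each of them must vanish. Let $J\subseteq\{1,\dots,g\}$. The exponential $\prod_{a\notin J}\omega_a^{2n}$ comes from the pairs $(\eps,\eps')$ with $\eps_a=\eps'_a=1$ for $a\notin J$ and $\eps'_a=-\eps_a$ for $a\in J$. For $a\notin J$ and $b\in J$ the factor $(\omega_b^{\eps_b}-\omega_a)(\omega_b^{-\eps_b}-\omega_a)$ does not depend on $\eps_b$. After removing a non-zero common factor, we obtain $\sum_ic_{2^g-1-i}\,M_{J,i}=0$, where
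\[
M_{J,i}=\sum_{\eps\in\{\pm1\}^J}\ \prod_{b\in J}\omega_b^{(2i+\eta)\eps_b}\prod_{\substack{a,b\in J\\ a<b}}\bigl(2-\omega_a^{\eps_a}\omega_b^{-\eps_b}-\omega_a^{-\eps_a}\omega_b^{\eps_b}\bigr).
\]
It remains to prove that the square matrix $(M_{J,i})$ of order $2^g$ is non-singular.

Order monomials lexicographically, with $\omega_1$ most significant. The last factor has the leading term $-\omega_a\omega_b^{-\eps_a\eps_b}$. So the summand of $M_{J,i}$ indexed by $\eps$ has leading coefficient $\pm1$, and in its leading monomial $\omega_b$ $(b\in J)$ has the exponent
\[
\eps_b\Bigl(2i+\eta-\sum_{a\in J,\ a<b}\eps_a\Bigr)+\#\{a\in J:a>b\}.
\]
The determinant is a signed sum of products of such summands, one product for each choice of a bijection $J\mapsto i(J)$ and of signs $\eps(J)$. Write $i=\sum_{a=1}^gi_a2^{g-a}$ in binary. We claim that a choice maximizes the exponents of $\omega_1,\dots,\omega_b$, in this order, exactly when the following holds for all $J$ and all $a\le b$: we have $i_a(J)=1$ if and only if $a\in J$, and $\eps_a(J)=1$ for $a\in J$.

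Assume this for $b-1$, and put $J'=J\cap\{1,\dots,b-1\}$. Up to a constant, the exponent of $\omega_b$ is then
\[
\sum_{J\ni b}\eps_b(J)\,\bigl(2i(J)+\eta-|J'|\bigr).
\]
The bracket is non-negative, since $i(J)\ge|J'|$, and it is positive if $i_b(J)=1$. The sets $J$ with a given $J'$ receive the values of $i$ with given first $b-1$ digits, and half of these sets contain $b$. So the sum is maximal exactly when these sets receive the larger half of the values and the sign $\eps_b=1$. This proves the claim.

For $b=g$ the claim says that a single choice produces the largest monomial. So this monomial occurs in the determinant with coefficient $\pm1$, and all $c_j$ vanish, a contradiction.
\end{proof}

\section{Motzkin paths}\label{sec:motzkin}

Let $t=X+\cdots$ be the root of $t^2-Xt+1$ of degree $1$, so that $\bar t=t^{-1}$. Let $P$ be monic of degree $g\ge1$, and let $G_P$ be the polynomial part of $Pt^{-1}$. Then $\cO_P=\kk[X]+\kk[X]\,Pt$ is an order of genus $g$, with $\theta=Pt-G_P$.

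\begin{lemma}\label{lem:weights}
Let $(s,\lambda)$ be weights of type $d$ with all $\lambda_n\ne0$, let $N=\lfloor d/2\rfloor$, and let $S=\sum_nL(X^nP)X^{-n-1}$.
\begin{enumerate}
\item[(i)] $S$ belongs to $\cO_P$ and has depth at most $d$. The coefficient of $X^d$ in $B_S$ is $s_N/(\lambda_1\cdots\lambda_N)$ if $d$ is odd, and $(\lambda_N-1)/(\lambda_1\cdots\lambda_N)$ if $d$ is even.
\item[(ii)] If $d\ge g$ and the weights are free, then a scalar multiple of $S$ is generic of depth $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S_L=\sum_nL(X^n)X^{-n-1}$. In this proof $p_n$, $r_n$ and $h_n=\lambda_1\cdots\lambda_n$ refer to $S_L$. By \eqref{eq:tail}, $r_{N+1}=t^{-1}r_N$. So $W_{S_L}=r_NK[t,t^{-1}]$ is stable under $t^{\pm1}$, and $t^{-1}=D_L-BS_L$ with polynomials $B$ and $D_L$, where $\deg D_L<\deg B$. By \eqref{eq:circ} for $\mu=t^{-1}$ and $f=r_N$,
\begin{equation}\label{eq:BL}
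B\,r_N=t\,p_N-p_{N+1}=(s_N-t^{-1})\,p_N+\lambda_Np_{N-1},
\end{equation}
where the last term is absent for $N=0$. Since $r_N=h_NX^{-N-1}+\cdots$, the polynomial $B$ has degree at most $d$, and its coefficient of $X^d$ is as stated.

Now $S=\{PS_L\}$, so that $PW_{S_L}\subseteq W_S\subseteq W_{S_L}$. Hence $Pt\,W_S\subseteq W_S$. From $Pt=P(X-D_L)+B\cdot PS_L$ we get $B_S=B$.

(ii) By (i), $B$ has degree $d$. Let $c$ be its leading coefficient, and let $(B/c,D)$ be the point of $\cV_d$ given by $cS$. By \eqref{eq:three}, $h_N=r_N(p_{N+1}-t^{-1}p_N)$. So \eqref{eq:BL} gives
\[
h_NB=-(p_{N+1}-t\,p_N)(p_{N+1}-t^{-1}p_N).
\]
Let $\xi=\omega+\omega^{-1}$ be a root of $P$. The two factors $(\omega^{\pm1}-s_N)p_N(\xi)-\lambda_Np_{N-1}(\xi)$ of $-h_NB(\xi)$ are non-zero polynomials in the free weights. Thus $B$ and $P$ are coprime.

From $BS=D-\bar\theta$ we obtain $D\equiv PD_L-G_P\pmod B$. So the point $(B/c,D)$ determines $D_L$ rationally, then $cS_L=(D_L-t^{-1})/(B/c)$, and finally the $d$ free weights. Its coordinates therefore have transcendence degree $d$.
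\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:motzkin}]
The $\cH_n$ are polynomials in the weights. So an identity between them holds for all weights of type $d$ once it holds for free ones, and we may assume that all $\lambda_n\ne0$.

(i) From $t^m=U_{m-1}t-U_{m-2}$ we get
\begin{equation}\label{eq:mu}
t^{k+1}-xt^k=P_k\,t-P_{k-1}.
\end{equation}
The conjugate of this element has negative degree, so it is the element $\theta$ of $\cO_{P_k}$. Its norm is $E=1+x^2-xX$. If $x\ne0$, we evaluate $T=\theta+\bar\theta$ at $t=x$ and find $T(x+x^{-1})=x^{-k}(x^{-1}-x)$. Hence $\kappa=1-x^2$, and this is also true for $x=0$. The recurrence now follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:weights}(i).

Let the weights be free. If $d-k\ge2$ is even, then the difference given by Theorem~\ref{thm:main} is non-zero, by Lemma~\ref{lem:weights}(ii). If $d-k\ge3$ is odd, specialize to free weights of type $d-1$, for which the bound is the same.

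(ii) Suppose that \eqref{eq:shape} holds for large $n$ and free weights of type $g$. By Lemmas~\ref{lem:weights}(ii) and~\ref{lem:transfer} it is universal for $\cO_P$. The element $\mu$ of Theorem~\ref{thm:converse}(c) is a Laurent polynomial in $t$ with $\deg\mu=k+1$ and $\deg\bar\mu\le-k$. So it has the form \eqref{eq:mu}, and $\alpha=x^2$, $\kappa=1-x^2$ as in (i). By \eqref{eq:mu}, the condition $\mu\in\cO_P$ says that $P$ divides $P_k$. The converse follows from Theorem~\ref{thm:converse} and Lemma~\ref{lem:weights}(i).

(iii) This follows from Theorem~\ref{thm:somos} and Lemma~\ref{lem:weights}(i).
\end{proof}

\begin{remark}
Theorem~\ref{thm:sun} over an arbitrary commutative ring follows from part (i) for $\kk=\Q(x)$ by specialization. As an example of the defect, let $k=1$, $x=2$ and $s_1=1$, with all other $s_n=0$ and all $\lambda_n=1$. The numbers $L(X^nP_1)$ are $-2,1,-1,1,-1,2,-1,\dots$, and $\cH_0,\dots,\cH_4$ are $1,-2,1,0,-1$. At $n=4$ the two sides of \eqref{eq:sun} are $-1$ and $-3$. Their difference is $\cH_4\cH_1$, in agreement with Theorem~\ref{thm:main} and Lemma~\ref{lem:weights}(i).
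\end{remark}

\section{Further remarks}\label{sec:remarks}

\subsection{The hypothesis that the series is quadratic}
A converse must involve more than one sequence of Hankel determinants. For example, $H_n=1$ for all $n$ whenever all $\lambda_n$ are $1$, whatever the $s_n$ are. A deformation with one parameter is enough to detect quadratic series.

\begin{proposition}
Let $S$ be a normal moment series over $\kk$, and put $b_n(z)=\sum_{j\ge0}b_{n+j}z^j$. Then $S$ is quadratic over $\kk(X)$ if and only if the Hankel determinants of $S_z=\sum_nb_n(z)X^{-n-1}$ satisfy, for all large $n$, a bilinear recurrence with coefficients in $\kk$.
\end{proposition}

\begin{proof}
Let $S$ belong to $\cO$, and let $K=\kk((z))$. We have $(1-zX)S_z=S-S(1/z)$. So $(1-zX)W_{S_z}$ is the kernel of the $K$-linear evaluation $X\mapsto1/z$ on $W_S\otimes_\kk K$. This kernel is stable under $\theta$. Hence $S_z$ belongs to $\cO$, and Theorem~\ref{thm:somos}(i) applies.

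For the converse, subtract from each row of the Hankel matrix of $S_z$, except the last one, $z$ times the next row. This shows that $H_{n+1}(S_z)=z^{-n-1}H_n\,r_n(1/z)$. So a bilinear recurrence gives a relation $\sum_{0\le j\le\ell/2}c'_j\,r_{m+j}r_{m+\ell-j}=0$ with $c'_j\in\kk$. After dropping zero coefficients we have $c'_0\ne0$ and $\ell\ge1$. As $r_i\in p_iS+\kk[X]$, this is an equation of degree at most $2$ for $S$. It is not trivial, because its derivative with respect to $S$ is
\[
\sum_jc'_j\,(p_{m+j}r_{m+\ell-j}+r_{m+j}p_{m+\ell-j})=c'_0h_mX^{\ell-1}+\cdots.\qedhere
\]
\end{proof}

\subsection{Other three-term recurrences}
Theorem~\ref{thm:converse} and Remark~\ref{rem:kappa0} describe all universal recurrences of Cigler's shape. We have not classified the universal three-term recurrences with other shifts, such as those searched for in \cite[\S7.3]{Sun}. By Lemma~\ref{lem:transfer}, each given span leads to a finite problem of linear algebra on $\cV_g$. By Theorem~\ref{thm:somos}(ii), a general order of genus $g$ has no universal recurrence of span less than $2^{g+1}$, with any number of terms.

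\end{document}
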